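# Unexciting backgrounds with local interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical background is called unexciting if it leaves a quantum field in its vacuum. We construct inhomogeneous unexciting backgrounds for the local interaction $\lambda\phi^2\psi^2/2$ with a massive scalar $\psi$, in any number of dimensions, solving a problem posed by Vachaspati. In fact every smooth pulse of $\phi$ with compact support can be made unexciting by appending a tail that is arbitrarily weak and tends uniformly to zero. In two or more space dimensions the tail cannot terminate. There we prove that the only unexciting backgrounds switching off at an exponential rate greater than twice the mass are the known homogeneous reflectionless ones. In one space dimension we obtain inhomogeneous examples in closed form, including a family that is localized in space and time and contains an arbitrary function.

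---

A classical background that changes with time usually creates quanta of the fields coupled to it. Vachaspati [1] studied the exceptions, which he called "unexciting", and derived a formula for unexciting frequency matrices $\Omega^2(t)$. That formula does not respect locality. For a scalar $\psi$ of mass $m$, coupled to a background $\phi$ by $\lambda\phi^2\psi^2/2$ with $\lambda>0$, one needs
$$
\Omega^2=-\nabla^2+m^2+V(t,x),\qquad V=\lambda\phi^2 . \tag{1}
$$
Whether there are unexciting backgrounds of this form was left open in Ref. [1].

The closest answer so far is due to Lombardo and Mazzitelli [2]. They observed that the reflectionless potentials of Kay and Moses [3] give homogeneous backgrounds $V(t)$ that excite no mode, contrary to an argument in Ref. [1]. For a massless field between moving walls in one dimension, Del Grosso *et al.* [4] used conformal symmetry to continue a given motion into one that removes the created particles. Stationary examples [1,5] and transparent time-dependent Dirac potentials in one dimension [6] are also known. We know of no earlier inhomogeneous unexciting background of the form (1) that switches off, uniformly in space, at both early and late times.

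Here we show that such backgrounds are abundant. The obstacle is that created particles fly apart, while a local interaction can only absorb a pair whose members meet. After setting up the problem in Sec. I, we construct in Sec. II a weak pulse that refocuses outgoing particles and creates almost none of its own. In Sec. III we use it to continue an arbitrary pulse into an exactly unexciting background, in any dimension.

In Sec. IV we ask how quickly an unexciting background can switch off. In two or more space dimensions we classify all those that do so at an exponential rate above $2m$. It follows that every nonzero bounded background of finite duration creates particles. In Sec. V we give closed-form examples in one space dimension, where the classification fails.

## I. QUANTUM FIELD IN A LOCAL BACKGROUND

We work in the continuum in $d$ space dimensions, with $m>0$, and choose units with $m=1$. Primes denote time derivatives. The operator $\omega=\sqrt{1-\nabla^2}$ multiplies the Fourier transform $\hat a(p)$ of a function $a$ by $\omega_p=\sqrt{1+p^2}$.

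### A. Excitations

A real solution of $\psi''+\Omega^2\psi=0$ is described by $a=(\omega^{1/2}\psi+i\omega^{-1/2}\psi')/\sqrt2$, which obeys
$$
a'=-i\omega a-\tfrac i2\,\omega^{-1/2}V\omega^{-1/2}(a+a^*). \tag{2}
$$
We treat $L^2(\mathbb R^d)$ as a real Hilbert space with inner product ${\rm Re}\langle\cdot,\cdot\rangle$, transpose $\top$, operator norm $\|\cdot\|$ and Hilbert-Schmidt norm $\|\cdot\|_2$. The propagator of (2) is $T=\alpha+\beta$, with $\alpha$ complex linear and $\beta$ antilinear. These are the Bogolyubov coefficients. The kernel of an antilinear operator is defined by $\widehat{\beta a}(p)=\int\beta(p,q)\,\hat a(q)^*dq$.

If the field starts in its vacuum, the occupation number of any normalized mode is at most $\|\beta\|^2$. We call the background *unexciting* if
$$
\|\beta(t)\|\to0\quad\text{as }t\to\infty . \tag{3}
$$
The backgrounds of Sec. III will also be tested against the total excitation energy used in Ref. [1]. At times when $V=0$ it is
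$$
E=\int\omega_p\,|\beta(p,q)|^2\,dp\,dq=\tfrac12\|\omega^{1/2}\beta\|_2^2 . \tag{4}
$$

The evolution is symplectic, $TiT^\top=T^\top iT=i$. This gives $\alpha\alpha^\top-\beta\beta^\top=1$, $\alpha\beta^\top=\beta\alpha^\top$ and $\|\alpha^{-1}\|\le1$. We describe the quantum state by the departure of its covariance from that of the vacuum,
$$
\Gamma=TT^\top-1=2\beta T^\top,\qquad \|\Gamma\|_E\equiv\|\omega^{1/2}\Gamma\|_2\ge\|\Gamma\| . \tag{5}
$$
The antilinear part of $\Gamma$ is $2\beta\alpha^\top$, and so
$$
\|\beta\|\le\tfrac12\|\Gamma\|,\qquad E\le\tfrac18\|\Gamma\|_E^2 . \tag{6}
$$
A further evolution $T$, with antilinear part $\beta_T$, changes $\Gamma$ into
$$
T\cdot\Gamma\equiv T(1+\Gamma)T^\top-1=T\Gamma T^\top+2\beta_TT^\top . \tag{7}
$$
Parity and the multipliers $e^{if(p)}$, which include free evolution, preserve both norms of $\Gamma$.

### B. The pair amplitude

Suppose $\int\|V(t)\|_\infty dt<\infty$. In the interaction picture the full evolution is then given by the norm convergent Dyson series
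$$
Sa=a-\tfrac i2\,\omega^{-1/2}\left(M_+\,\omega^{-1/2}a+M_-\,\omega^{-1/2}a^*\right), \tag{8}
$$
$$
M_\pm=\sum_{n\ge1}\int_{t_1>\dots>t_n}d^nt\;e^{i\omega t_1}\,V(t_1)G(t_1-t_2)V(t_2)\cdots V(t_n)\,e^{\mp i\omega t_n}, \tag{9}
$$
where $G(t)=-\omega^{-1}\sin\omega t$. Such a background is unexciting exactly when $M_-=0$.

Now let $V$ be smooth and compactly supported, with spatial support in a region of volume $\mathcal V$. Suppose that for some time scale $\delta$,
$$
\sum_{j=0}^N\delta^j\int\|\partial_t^jV(t)\|_\infty\,dt\le A .
$$
The $n$th term of $\beta(p,q)$ contains the phase $e^{i\omega_pt_1+i\omega_qt_n}$. We integrate by parts $N$ times using $\sum_j\partial/\partial t_j$. This vector field is tangent to the boundary of the integration region and annihilates every $G$, so we obtain $n^N$ terms in which only the $V$'s are differentiated. Each plane wave has norm $\mathcal V^{1/2}$ on the support, and $\|G\|\le1$. Therefore, term by term,
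$$
|\beta(p,q)|\le\frac{\mathcal V}{[\delta(\omega_p+\omega_q)]^N}\sum_{n\ge1}\frac{n^NA^n}{n!}. \tag{10}
$$
In particular, a smooth compactly supported pulse leaves a state with $\|\Gamma\|_E<\infty$.

### C. Free wave packets

We will need the standard stationary phase formula [7]. Let $\hat a$ be smooth with compact support, and put $y=x/t$ and $\gamma=(1-y^2)^{-1/2}$. As $t\to\pm\infty$,
$$
(e^{-i\omega t}a)(x)=|t|^{-d/2}\gamma^{1+d/2}\,\hat a(\gamma y)\,e^{-it/\gamma\,\mp\, i\pi d/4}+O(|t|^{-1-d/2}). \tag{11}
$$
This holds uniformly for $|y|\le v$, where $v<1$ exceeds all group velocities in the packet. For $|y|>v$ the packet decays faster than any power of $|t|+|x|$. Derivatives obey the same formula with $\hat a$ multiplied by $ip$ or $-i\omega_p$.

## II. A MIRROR THAT DOES NOT EXCITE

By (11), a packet that has spread for a long time has a definite momentum at each position. A weak grating, matched locally to that momentum, can reverse it by Bragg reflection. Refocusing by a pulse is familiar from quantum time mirrors [8]. What we need in addition is a pulse of the form $\lambda\phi^2$ that leaves the vacuum undisturbed.

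Consider the time interval $-R\le t\le R$ with $R$ large, and in this section put $y=x/R$ and $\delta=R^{1/3}$. We define the mirror by
$$
\sqrt\lambda\,\phi=\sqrt{8\gamma/\delta}\;\chi(t/\delta)\,\zeta(y)\cos\Phi,\qquad \Phi=-\sqrt{R^2-x^2}+\xi(y). \tag{12}
$$
Here $\chi$ is smooth, real and supported in $(-1,1)$, with $\int\chi^2=\pi/2$. The smooth cutoff $\zeta$ has compact support in $|y|<1$ and equals 1 for $|y|\le y_0$. The phase $\xi$ is any smooth real function on $|y|<1$. For now $\zeta$ and $\xi$ are fixed, so that $\phi$ and each of its derivatives are $O(\delta^{-1/2})$. With $\theta(t)=\int_{-\infty}^{t/\delta}\chi^2$ we have
$$
V=2\gamma\,\theta'\zeta^2\,(2+e^{2i\Phi}+e^{-2i\Phi}). \tag{13}
$$

### A. Particle production by the mirror

The bound (10) applies for every $N$, with $A$ independent of $R$ and $\mathcal V=O(\delta^{3d})$. Taking $N$ large, we find that after the pulse
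$$
\|\omega^{1/2}\beta\|_2\to0\quad\text{as }R\to\infty . \tag{14}
$$

We also need a bound during the pulse. The classical energy $\frac12\int(\psi'^2+\psi\Omega^2\psi)\,dx$ has logarithmic derivative at most $\|V'\|_\infty=O(\delta^{-2})$ in magnitude. It equals $\|\omega^{1/2}a\|^2$ up to a factor $1+O(1/\delta)$. Hence the propagator between any two times satisfies
$$
\|\omega^{1/2}T^{\pm1}\omega^{-1/2}\|\le1+O(1/\delta). \tag{15}
$$
Since $T^\top=-iT^{-1}i$, the same holds for $\omega^{-1/2}T^{\pm1}\omega^{1/2}$, and then by interpolation for $T^{\pm1}$. So at all intermediate times,
$$
\|T\cdot\Gamma\|\le\|\Gamma\|+O(1/\delta)\,(1+\|\Gamma\|). \tag{16}
$$

### B. Action on wave packets

Let $\hat a$ be smooth with compact support in $0<|p|/\omega_p<y_0$. For $|t|\le\delta$ consider the complex trial solution
$$
\Psi=R^{-d/2}F(y)\,e^{-i\gamma t}\sum_{n=\pm1,\pm3}c_n\,e^{in\Phi},\qquad F=e^{-i\pi d/4-i\xi}\,\gamma^{(d+1)/2}\,\hat a(\gamma y). \tag{17}
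$$
We have $\nabla\Phi=\gamma y+O(1/R)$ and $\gamma^2=1+\gamma^2y^2$. The leading terms of $\Psi''+\Omega^2\Psi$ therefore cancel if
$$
c_{\pm1}'=-i\theta'(2c_{\pm1}+c_{\mp1}),\qquad 8\gamma^2y^2c_{\pm3}=-2\gamma\theta'c_{\pm1}.
$$
The second equation gives $c_{\pm3}=O(1/\delta)$, and the first is solved by
$$
c_1=e^{-2i\theta}\cos\theta,\qquad c_{-1}=-ie^{-2i\theta}\sin\theta . \tag{18}
$$

Each remaining term contains $c_{\pm1}''$, a time derivative of $c_{\pm3}$, the product $Vc_{\pm3}$, or a factor $O((1+|t|)/R)$ from a spatial derivative. All of these are $O(\delta^{-2})$ in $L^2$. By Duhamel's formula and (15), $\Psi$ differs from an exact solution by $O(1/\delta)$ in the energy norm $H^1\times L^2$, throughout $|t|\le\delta$.

The pair $(c_1,c_{-1})$ goes from $(1,0)$ to $(0,i)$. The same error estimate, with $\theta$ frozen at $0$ or $\pi/2$, shows that each of these two forms of (17) follows a free solution for $|t|\le\delta$. Comparing their data at $t=0$ with (11) identifies the free solutions as $\omega^{-1/2}e^{-i\omega(t+R)}a$ and $\omega^{-1/2}e^{-i\omega(t-R)}Ua$, where
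$$
\widehat{Ua}(-p)=i^{1-d}\,e^{-2i\xi(p/\omega_p)}\,\hat a(p). \tag{19}
$$
Taking real parts, the propagator from $-R$ to $R$ satisfies $\|\omega^{1/2}(Ta-Ua)\|\to0$.

Now let $y_0\to1$ along a sequence, choosing $R$ sufficiently large for each $y_0$. A diagonal argument on a countable dense set of packets, together with the uniform bounds above, gives arbitrarily weak mirrors for which $T$ and $\omega^{1/2}T\omega^{-1/2}$ both converge strongly to $U$.

Recall that if $A_n\to A$ and $B_n\to B$ strongly and $K$ is Hilbert-Schmidt, then $\|A_nKB_n^\top-AKB^\top\|_2\to0$. With $K=\omega^{1/2}\Gamma$, Eqs. (7) and (14) give
$$
\|T\cdot\Gamma-U\cdot\Gamma\|_E\to0\qquad\text{whenever }\|\Gamma\|_E<\infty. \tag{20}
$$
Thus a mirror, *including the free propagation before and after it*, acts as parity times an arbitrary smooth phase in momentum space.

## III. GENERAL UNEXCITING BACKGROUNDS

We now combine mirrors with weak local pulses to remove the excitations in any state. Enlarging a set of controls by convexity, closure and recurrence is a standard method of control theory [9], which was applied to finitely many oscillators in Ref. [10]. Here the method must work for a field, and it must keep a small excitation small while removing it.

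### A. Trains of pulses

Fix $\epsilon>0$. A *train* is a finite sequence of smooth compactly supported pulses of $\phi$, separated by pauses in which $\phi=0$. We require that $\phi$ and its derivatives of order at most $1/\epsilon$ be bounded by $\epsilon$. A train keeps a state *within radius $r$* if $\|\Gamma(t)\|<r$ at all times and $\|\Gamma(t)\|_E<r$ outside the pulses. We write
$$
\Gamma\xrightarrow{\ r\ }\tilde\Gamma
$$
if trains that keep $\Gamma$ within radius $r$ can bring it arbitrarily close to $\tilde\Gamma$ in the norm $\|\cdot\|_E$.

This relation is closed under limits of $\tilde\Gamma$. It is also transitive. To see this, fix the second train first. By (7) and (10) it acts continuously, so it works on a neighborhood of the intermediate state, and the first train can be chosen to end in that neighborhood.

Two mirrors in succession cancel the parity. Equations (16) and (20) then give, for every smooth real $f(p)$,
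$$
\Gamma\xrightarrow{\ r\ }e^{if}\cdot\Gamma\qquad\text{whenever }\|\Gamma\|_E<r. \tag{21}
$$

Next consider the real-linear operators with finite norm
$$
\|T\|_{\mathcal A}=\|T\|+\|\omega^{1/2}T\omega^{-1/2}\|+\|\omega^{1/2}\beta_T\|_2 .
$$
Since $\beta_{TS}=\alpha_T\beta_S+\beta_T\alpha_S$, they form a Banach algebra $\mathcal A$. The action (7) of its symplectic elements is jointly continuous in $\|T\|_{\mathcal A}$ and $\|\Gamma\|_E$. We call $X\in\mathcal A$ a generator if $Xi+iX^\top=0$, so that $e^{sX}$ is symplectic.

For $j=1,2$, let $\mathcal C_j$ be the set of generators $X$ such that, for all $r$, $s_0$ and $\Gamma$,
$$
\|e^{sX}\cdot\Gamma\|_E<r\ \text{ for }0\le s\le s_0\quad\Longrightarrow\quad\Gamma\xrightarrow{\ jr\ }e^{s_0X}\cdot\Gamma . \tag{22}
$$
Clearly $\mathcal C_1\subset\mathcal C_2$.

Each $\mathcal C_j$ is a closed convex cone. The arc in (22) is compact, so all nearby arcs lie in the same open ball. Closure follows because the arcs of a convergent sequence of generators converge uniformly. Convexity follows because the broken arcs of the product $(e^{s_0X_1/n}e^{s_0X_2/n})^n$ converge uniformly to the arc of $X_1+X_2$. By (21), each cone is also invariant under $X\to e^{if}Xe^{-if}$.

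### B. Squeezing with local pulses

Fix a nonzero smooth function $\phi_1$, compactly supported in $0<t<1$ and in space, and let $g=\lambda\phi_1^2$. For the pulse $\phi=\sqrt\eta\,\phi_1$, Eqs. (8)–(10) give $S_\eta=1+\eta X+O(\eta^2)$ in $\mathcal A$. Here $X=-ih+b$, with
$$
h=\frac12\int dt\;e^{i\omega t}\omega^{-1/2}g\,\omega^{-1/2}e^{-i\omega t}, \tag{23}
$$
$$
b(p,q)=\frac{-i}{2(2\pi)^d\sqrt{\omega_p\omega_q}}\int dt\,dx\;g\;e^{i(\omega_p+\omega_q)t-i(p+q)\cdot x}. \tag{24}
$$
The operators $X$ and $\omega^{1/2}X\omega^{-1/2}$ are compact, because $g\,\omega^{-s}$ is compact for $s>0$ and $\omega^{1/2}b$ is Hilbert-Schmidt. The kernel $b$ is real analytic. It is not identically zero, since the entire function $\hat g$ cannot vanish on an open set. Hence $b\neq0$ almost everywhere.

The actual propagator across this pulse is $e^{-i\omega}S_\eta$, and (21) removes the factor $e^{-i\omega}$. During the pulse $\|\Gamma\|$ changes by $O(\eta)$. So for small $\eta$ we have $\Gamma\xrightarrow{r}S_\eta\cdot\Gamma$, uniformly for $\|\Gamma\|_E\le r_1<r$. Since $S_{s_0/n}^{\,l}=e^{ls_0X/n}+O(1/n)$ for $l\le n$, repeating the pulse shows that $X\in\mathcal C_1$. We now enlarge the cones in three steps.

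First, for a bounded function $u(p)$ put $X_u=uXu^*$ and $h_u=uhu^*$. We claim that
$$
X_u\in\mathcal C_1 . \tag{25}
$$
By scaling we may take $|u|\le1$. Then $u$ is the average of two functions of unit modulus. Alternating these on thin slabs and smoothing the phase gives a sequence $u_n=e^{if_n}$ that converges to $u$ in the weak-$*$ sense, with $X_{u_n}\in\mathcal C_1$.

For compact $K$, the matrix elements of $u_nKu_n^*$ converge to those of $uKu^*$. For bounded sequences of compact operators, or of Hilbert-Schmidt operators, convergence of matrix elements is weak convergence in the respective Banach space. Taking $K=X$, $\omega^{1/2}X\omega^{-1/2}$ and $\omega^{1/2}b$, we see that $X_{u_n}\to X_u$ weakly in $\mathcal A$. Closed convex sets are weakly closed, which proves (25).

Second, $-ih_u=\frac12(X_u+X_{iu})$ lies in $\mathcal C_1$. Suppose that $u$ is supported in one of the shells $2^l\le\omega_p<2^{l+1}$. Then $e^{-ish_u}$ is unitary and acts only within that shell, so it changes $\|\Gamma\|_E$ by at most a factor $\sqrt2$. Thus $\|\Gamma\|_E<r$ implies $\Gamma\xrightarrow{2r}e^{-ish_u}\cdot\Gamma$ for all $s\ge0$.

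The operator $h_u$ is compact and self-adjoint, so it has a basis of eigenvectors. By Dirichlet's theorem on simultaneous approximation there are times $s_n\to\infty$ with $e^{-is_nh_u}\to1$ strongly. Then $e^{-i(s_n-s)h_u}\cdot\Gamma\to e^{ish_u}\cdot\Gamma$, by the argument that gave (20). Therefore
$$
+ih_u\in\mathcal C_2 . \tag{26}
$$

Third, let $u$ and $v$ each be supported in a shell. By (25) and (26), $\mathcal C_2$ contains
$$
\tfrac12\left(X_{u+v}+X_{iu-iv}\right)+ih_u+ih_v .
$$
The complex linear parts cancel in this sum. What is left is the antilinear operator with kernel
$$
[u(p)v(q)+v(p)u(q)]\,b(p,q). \tag{27}
$$
Finite sums of these kernels form a complex vector space. It is dense among symmetric kernels $Y$ with squared norm $\int(\omega_p+\omega_q)|Y|^2$. Indeed, if $Y$ is orthogonal to all of them, the integrable function $(\omega_p+\omega_q)Y^*b$ integrates to zero against every product $u(p)v(q)$. That function then vanishes, and so $Y=0$ because $b\ne0$ almost everywhere.

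On symmetric antilinear operators this norm is equivalent to $\|\cdot\|_{\mathcal A}$. Hence $\mathcal C_2$ contains *every* symmetric antilinear $Y$ with $\|\omega^{1/2}Y\|_2<\infty$.

### C. Absorbing the excitations

Take a state $\Gamma=TT^\top-1$ with $\|\Gamma\|_E<r$, and write $1+\Gamma=e^{2Y}$ with $Y$ symmetric. Since $e^{2Y}$ is symplectic, $Y$ anticommutes with $i$ and is antilinear. Also $Y$ is $\Gamma$ times a bounded function of $\Gamma$, so $\|\omega^{1/2}Y\|_2<\infty$. Therefore $-Y\in\mathcal C_2$. Its arc is
$$
e^{-sY}\cdot\Gamma=e^{2(1-s)Y}-1,\qquad 0\le s\le1 .
$$
This is $\Gamma$ times a function of $Y$ with values in $[0,1]$, so its norm $\|\cdot\|_E$ stays below $r$. The arc ends at the vacuum, and (22) gives
$$
\Gamma\xrightarrow{\ 2r\ }0\qquad\text{for every }\epsilon>0 . \tag{28}
$$

Now let $\Gamma_0$ be the state left by any smooth compactly supported pulse $\phi_0$. For $n=1,2,\dots$ we use (28), with $\epsilon$ replaced by $2^{-n}\epsilon$, to choose a train taking $\Gamma_{n-1}$ to a state $\Gamma_n$ with $\|\Gamma_n\|_E<2^{-n}$. For $n\ge2$ this train keeps the state within radius $2^{2-n}$. We end each train with a pause of unit length and play the trains in succession. By (6), the excitations tend to zero.

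This proves our main result.

*Let $d\ge1$. Given any smooth compactly supported $\phi_0(t,x)$, any time $t_0$ after its support, and any $\epsilon>0$, there is a smooth real background $\phi$, equal to $\phi_0$ for $t\le t_0$, with these properties:*

1. *For $t>t_0$ it consists of compactly supported pulses separated by pauses, with $|\phi|\le\epsilon$.*
2. *As $t\to\infty$, $\phi$ and each of its derivatives tend to zero uniformly in $x$.*
3. *The potential $V=\lambda\phi^2$ is unexciting, and the total excitation energy $E(t)$ tends to zero as $t\to\infty$ through the pauses.*

In particular, unexciting backgrounds are uniformly dense among all continuous backgrounds $\phi$ that vanish at infinity in spacetime.

## IV. CAN THE BACKGROUND SWITCH OFF QUICKLY?

In this section $d\ge2$, and $V$ is any real continuous function satisfying one of the conditions
$$
|V|\le Ce^{-\mu|t|},\qquad \mu>2, \tag{29}
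$$
$$
|V|\le Ce^{-\mu|t|-\mu_1|x|},\qquad\mu>0,\quad \mu_1>1 . \tag{30}
$$
We do not assume that $V$ is small. We suppose that it is unexciting, $M_-=0$, and determine its form.

### A. Crossing

We first show that $V$ cannot change the momentum of a particle. This is an external field counterpart of Aks's theorem that scattering implies production [11].

Assume (29). For real $z$, the operator $e^{-iz\cdot x}M_\pm e^{iz\cdot x}$ is given by (9) with $\omega_p$ replaced by $\omega_{p+z}$. For complex $z$ with $|{\rm Im}\,z|=s$, either branch of the square root obeys $|{\rm Im}\,\omega_{p+z}|\le s$. The propagators $G$ are even in $\omega$, so they are entire in $z$, and they are bounded by $|t|e^{s|t|}$. The $n$th integrand in (9) is therefore bounded by
$$
\prod_{j=1}^n(1+|t_j|)^2\,e^{2s|t_j|}\,\|V(t_j)\|_\infty ,
$$
and the series converges for $s<\mu/2$. Only the two outer exponentials have branch points.

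Take distinct real momenta $p_0$ and $q_0$, and wave packets $u$ and $v$ supported in small balls about them. Consider
$$
I_\pm(z)=\langle u,\,e^{-iz\cdot x}M_\pm e^{iz\cdot x}v\rangle .
$$
We continue $I_-$ along the path $z=-q_0+w\hat n$, where $\hat n$ is a real unit vector. The variable $w$ runs from $0$ up the imaginary axis, goes once around a small circle about $i$, and returns. Since $\mu>2$, the path stays in the region of convergence.

Along this path $\omega_{q_0+z}=\sqrt{1+w^2}$ changes sign. On the other hand,
$$
\omega_{p_0+z}^2=1+w^2+|p_0-q_0|^2+2w\,\hat n\cdot(p_0-q_0)
$$
has positive real part if the circle is small, so $\omega_{p_0+z}$ returns to its original value. The same is true for all momenta in sufficiently small balls. Thus $I_-$, as an analytic function of $z\in\mathbb C^d$, continues into $I_+$.

Since $I_-$ vanishes for real $z$, so does $I_+$. Hence $M_+$ has no matrix elements between distinct momenta, and it commutes with spatial translations.

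Now assume (30) instead. Let $\Psi$ be the solution asymptotic to $e^{-i\omega t}v$ in the past, for any $v\in L^2$. The function
$$
J(\nu,p)=\int dt\,dx\;e^{i\nu t-ip\cdot x}\,V\Psi
$$
is analytic for $|{\rm Im}\,\nu|<\mu$ and $|{\rm Im}\,p|<\mu_1$. The complex conjugate of $M_-v^*=0$ says that $J(-\omega_p,p)=0$. We continue along $p=w\hat n$ with $w$ as before. On this path $\omega_p$ is real or small, so we stay in the domain of analyticity and obtain $J(\omega_p,p)=0$. This says that $M_+v=0$. So $M_+$ vanishes, and again it commutes with translations.

### B. Homogeneity

Next we probe the background with fast particles. This leads to the light ray transform, as in inverse scattering for time-dependent potentials [12].

Put $z=L\hat n$ with $L\to\infty$. Then $\omega_{p+z}-L\to\hat n\cdot p$, while each $G$ is bounded by 1 and tends strongly to zero. By dominated convergence only the first term of (9) survives, and
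$$
e^{-iz\cdot x}M_+e^{iz\cdot x}\ \longrightarrow\ \int dt\;V(t,x+t\hat n) \tag{31}
$$
strongly. The limit commutes with translations, so it is independent of $x$.

Let $\hat V(t)$ be the spatial Fourier transform of $V$, as a tempered distribution. We have shown that
$$
\int dt\;\big\langle\hat V(t),\,H(k)\,e^{it\hat n\cdot k}\big\rangle=0 \tag{32}
$$
for every $\hat n$ and every test function $H$ supported away from $k=0$. Choose test functions $H_0(k)$ supported in $|k|>k_0$ and $\ell(\nu)$ supported in $|\nu|<k_0$, and take
$$
H(k)=H_0(k)\,|k|\,\ell(\hat n\cdot k)\left[1-(\hat n\cdot k)^2/k^2\right]^{(3-d)/2}.
$$
Since $d\ge2$, we can integrate (32) over $\hat n$ using $\nu=\hat n\cdot k$ as a variable. The extra factors in $H$ cancel the Jacobian, leaving
$$
\int d\nu\;\ell(\nu)\int dt\;e^{i\nu t}\,\langle\hat V(t),H_0\rangle=0 .
$$
The inner integral thus vanishes for $|\nu|<k_0$. It is analytic in a strip, so it vanishes identically. Since $k_0>0$ is arbitrary, $\hat V(t)$ is supported at $k=0$. As $V$ is bounded, it does not depend on $x$. Under (30) this forces $V=0$.

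Under (29) we are left with $V=V(t)$. As noted in Ref. [2], $M_-=0$ then means that the Schrödinger operator $-\partial_t^2-V$ has no reflection at wave numbers $\nu=\omega_p\ge1$. The series (9) is analytic in $\nu$ near the real axis, so there is no reflection at any $\nu>0$.

A real potential with $\int(1+t^2)|V|\,dt<\infty$ has finitely many bound states. It is determined by its reflection coefficient, bound state energies and norming constants [13]. When the reflection coefficient vanishes, it is the Kay-Moses potential [3]
$$
V=2\,\partial_t^2\ln\det\left[\delta_{jl}+\frac{c_jc_l}{\kappa_j+\kappa_l}\,e^{-(\kappa_j+\kappa_l)t}\right], \tag{33}
$$
with $0<\kappa_1<\dots<\kappa_n$ and $c_j>0$. For $n\ge1$ this behaves as $4\kappa_1c_1^2e^{-2\kappa_1t}$ at late times, and $n=0$ gives $V=0$.

Restoring $m$, we have proved the following.

*In two or more space dimensions, a background with $|V|\le Ce^{-\mu|t|}$ and $\mu>2m$ is unexciting if and only if it is homogeneous and of the form (33). A background with $|V|\le Ce^{-\mu|t|-\mu_1|x|}$, where $\mu>0$ and $\mu_1>m$, is unexciting only if it vanishes.*

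So every nonzero bounded background of finite duration, or with a Gaussian envelope in time, creates particles whatever its spatial form. For $d\ge2$ and $\phi_0\ne0$, the tail in Sec. III must contain infinitely many pulses.

## V. EXPLICIT EXAMPLES

For $d=1$ we can obtain closed formulas from the classical Moutard transformation (see, *e.g.*, Ref. [14]). Write $\Box=\partial_t^2-\partial_x^2$. For two solutions $u$ and $v$ of the same field equation, define $W(u,v)$ up to a constant by
$$
\partial_xW=uv'-u'v,\qquad W'=u\,\partial_xv-v\,\partial_xu .
$$
Moutard's theorem states that $W(u,\psi)/u$ solves the equation with $V$ replaced by $V+2\Box\ln u$.

Apply this to the free equation twice, first with $u$ and then with $\tau/u$, where $\tau=W(u,v)$. The result is that every free solution $\psi$ gives a solution
$$
\tilde\psi=\psi+\frac{u\,W(v,\psi)-v\,W(u,\psi)}{\tau}\qquad\text{for}\qquad V=2\,\Box\ln\tau . \tag{34}
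$$
This extends by continuity across zeros of $u$, provided $\tau\ne0$. We take $u=f^*$ and $v=f$, where $f$ is a complex free solution.

### A. Localized backgrounds

Choose any nonzero smooth $\hat F(p)$ with compact support, and let $f=(2\omega)^{-1/2}e^{-i\omega t}F$. Define
$$
V=2\,\Box\ln(c+Q),\qquad Q(t,x)=i\int_{-\infty}^xdx\,(f^*f'-f^{*\prime}f). \tag{35}
$$
The function $Q$ is real and bounded, and we take $c>\sup|Q|$. This is (34) with $i\tau=c+Q$.

By (11), the first derivatives of $Q$ are $O(1/|t|)$. The leading terms cancel in $\Box Q=2i(f^{*\prime}\partial_xf-f'\partial_xf^*)$, which is therefore $O(t^{-2})$. All of these decay rapidly outside the cone occupied by $f$. Hence
$$
|V|\le\frac{C}{1+t^2+x^2}. \tag{36}
$$

Now take $\psi=(2\omega)^{-1/2}e^{-i\omega t}a$, with $\hat a$ smooth and compactly supported, and let $W(f,\psi)$ and $W(f^*,\psi)$ vanish at $x=-\infty$. Put $p=\gamma x/t$, $D_+=(-\infty,p)$ and $D_-=(p,\infty)$. As $t\to\pm\infty$, Eq. (11) gives, uniformly in that cone,
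$$
W(f,\psi)=O(1/|t|),\qquad iW(f^*,\psi)=\int_{D_\pm}\hat F^*\hat a+O(1/|t|).
$$
The first derivatives of both functions are $O(1/|t|)$. So $\tilde\psi$ approaches, in the energy norm, a free solution of purely positive frequency with amplitude
$$
\hat a_\pm(p)=\hat a(p)-\hat F(p)\,\frac{\int_{D_\pm}\hat F^*\hat a}{c+\int_{D_\pm}|\hat F|^2}. \tag{37}
$$

Taking the real parts of $\tilde\psi$ and $i\tilde\psi$ gives $Sa_-=a_+$ and $S(ia_-)=ia_+$, so $\beta a_-=0$. The map $a\to a_-$ is the identity minus a Volterra operator and is invertible. The vectors $a_-$ are therefore dense, and $\beta=0$.

Thus (35) is unexciting for every choice of $F$. It is not trivial, since $a=F$ gives $a_+\neq a_-$. These backgrounds scatter particles without creating any.

### B. Periodic backgrounds

For complex $\sigma$, the functions $e_\sigma=\exp(x\cosh\sigma+t\sinh\sigma)$ are free solutions, with
$$
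W(e_\sigma,e_{\tilde\sigma})=\tanh\!\left(\frac{\tilde\sigma-\sigma}{2}\right)e_\sigma e_{\tilde\sigma}.
$$
Given $k>\kappa>0$, fix $\sigma=\sigma_1+i\sigma_2$ by $\kappa+ik=e^{i\sigma_2}\sinh\sigma_1$, with $\pi/4<\sigma_2<\pi/2$. Take $f=e_\sigma+c\,e_{-\sigma^*}$, where the phase $c$ satisfies $c^*\tanh\sigma=i|\tanh\sigma|$. Then
$$
\tau=2i\,e^{2x\,{\rm Re}\cosh\sigma}\left(\tan\sigma_2\,\cosh2\kappa t+|\tanh\sigma|\cos2kx\right),
$$
and (34) gives
$$
V=2\,\Box\ln(\cosh2\kappa t+\rho\cos2kx),\qquad
\rho^2=\frac{\kappa^2}{k^2}\,\frac{(k^2+\kappa^2)^2+k^2}{(k^2+\kappa^2)^2+\kappa^2}<1. \tag{38}
$$
This background is smooth and is $O(e^{-2\kappa|t|})$ uniformly in $x$.

A plane wave $\psi=e^{-i\omega_pt+ipx}$ is $e_{\tilde\sigma}$ with ${\rm Im}\,\tilde\sigma=-\pi/2$. As $t\to\pm\infty$ a single exponential dominates in $f$, and (34) gives
$$
\frac{\tilde\psi}{\psi}\ \longrightarrow\ \tanh\!\left(\frac{\tilde\sigma\mp\sigma}{2}\right)\tanh\!\left(\frac{\tilde\sigma\mp\sigma^*}{2}\right).
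$$
The convergence is exponential and uniform in $x$, and both limits have unit modulus. No negative frequency appears, so (38) is unexciting. For $\kappa>1$ it satisfies (29), which shows that the classification in Sec. IV needs $d\ge2$.

The potentials (35) and (38) need not be positive. They are weak for large $c$, and for small $\kappa$ at fixed $k$, respectively. They can then be realized as $V=\lambda(\phi^2-\phi_\infty^2)$ about a constant $\phi_\infty\ne0$, with $\lambda\phi_\infty^2$ included in $m^2$.

## VI. CONCLUSIONS

For the interaction $\lambda\phi^2\psi^2/2$, the question of Ref. [1] has a positive answer in every dimension. Locality places no restriction on how an unexciting background begins, since any smooth compactly supported pulse can be completed by an arbitrarily weak tail.

Locality does restrict how the background ends. In two or more space dimensions, decay at a rate above $2m$ leaves only the homogeneous reflectionless backgrounds of Refs. [2,3], and finite duration leaves only $V=0$. In one space dimension there are further solutions, given in closed form by (35) and (38).

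The construction of Sec. III has limitations. Its pulses become weaker but also larger, and we have no estimate of their decay rate. It controls the total energy in the pauses, but during a pulse it controls only the occupation number of each mode. It remains open whether, for $d\ge2$, there are localized unexciting backgrounds with $\int\|V(t)\|_\infty dt<\infty$, like (35). We have also not treated massless fields or gauge backgrounds.
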